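\documentclass[12pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dg}{\dot\gamma}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}\par}

\begin{document}
\title{\bf Boundary layers for Bingham fluids with large yield stress: the range of validity of Oldroyd's theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slow flows of a Bingham fluid as the ratio $\mu$ of viscous stress to yield stress tends to zero. In 1947 Oldroyd proposed that the velocity jumps of the limiting plastic flow are smoothed out in layers of thickness $\mu^{1/3}$. His theory was later disputed, on formal and numerical grounds. We prove it for the planar Bingham system, along any smooth slip line which joins two discontinuities of the boundary velocity and near which the plastic stress is smooth. The rescaled strain rate converges strongly to Oldroyd's profile, and the energy has an explicit correction of order $\mu^{2/3}$ which does not depend on the shape of the line. For flows in one direction, barriers locate the two yield curves up to $o(\mu^{1/3})$.

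We also prove that the theory fails for Oldroyd's second example, a knife moving in its own plane. There the thickness is of order $\mu^{1/2}$, as Piau predicted. Away from the walls, no Bingham flow in any dimension has a layer thinner than $\mu^{1/3}$.
\end{abstract}

\section{Introduction}

\paragraph{Setting of the problem}
For a velocity field $u$ put $\dg(u)=\nabla u+\nabla u^T$. For symmetric matrices put $\langle A,B\rangle=\frac12\sum A_{ij}B_{ij}$ and $|A|^2=\langle A,A\rangle$. We consider the system
\begin{equation}\label{bingham}
\dv\tau=\nabla p,\qquad \dv u=0,\qquad \tau-\mu\dg(u)\in\partial|\cdot|(\dg(u)).
\end{equation}
Its solutions are the minimizers, among divergence free fields with given boundary values, of
\begin{equation}\label{energy}
J_\mu(u)=\int_\Omega\frac\mu2|\dg(u)|^2+|\dg(u)|.
\end{equation}
We are interested in the limit $\mu\to0$, and we write $\delta=\mu^{1/3}$ throughout.

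For $\mu=0$ the energy has linear growth, and in the plane its minimizers can jump tangentially across curves called slip lines. Oldroyd \cite{Old} asked how viscosity smooths such a jump. Let $s$ be the arclength along the line and $y$ the signed distance from it. He argued that the tangential velocity is close to a function $a(s,y/\delta)$ which, where $a_\eta>0$, solves
\begin{equation}\label{oldroyd}
\partial_\eta\Big(a_\eta-2\frac{a_s^2}{a_\eta^2}\Big)+4\,\partial_s\Big(\frac{a_s}{a_\eta}\Big)=\Pi(s),
\end{equation}
with $\Pi$ a pressure gradient. He applied this to a jet issuing from a slot and to a thin knife moving through the fluid. The problem is to decide whether solutions of \eqref{bingham} really behave in this way. We prove that they do in free shear layers with fixed ends, and that they do not along the knife.

We use an idea of Ntovoris and Regis \cite{NR}. To trap the free boundary of a Drucker--Prager flow, they foliate a region by the dilates of one curve and take a velocity which is constant on each leaf. The yield term then sees only the geometry of the leaves, and the change of the velocity from leaf to leaf remains free to deal with viscosity. We dilate in the normal direction only, so that our leaves are
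\begin{equation}\label{leaves}
y=z\,\delta\,W(s),\qquad -1\le z\le1 .
\end{equation}
Along a straight slip line their curvature is, to leading order, $z\delta W''$, which is linear in $z$. The viscous force of a cubic profile is also linear in $z$, and the two balance when $W^2W''$ is a suitable negative constant. For scalar flows this gives barriers. For the system no comparison principle is available. There the foliation gives a competitor, and we prove that it is asymptotically optimal by following the second moment of the strain rate across the layer, which measures the dilation.

\paragraph{Non-Newtonian fluids}
A Bingham fluid moves rigidly where the stress is below a yield value $\tau_Y$, and flows with viscosity $\nu$ elsewhere. Neglect inertia, and measure stresses in units of $\tau_Y$, velocities in units of $\mathcal U$ and lengths in units of $\mathcal L$. The result is \eqref{bingham} with $\mu=\nu\,\mathcal U/(\tau_Y\mathcal L)$, the inverse of the Bingham number. Thus $\mu\to0$ describes very slow flows, and in particular the onset of motion.

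\paragraph{Flow in one direction}
For a velocity $(0,0,w(x,y))$ we have $|\dg|=|\nabla w|$, and \eqref{energy} becomes
\begin{equation}\label{scalar}
\int_\Omega\frac\mu2|\nabla w|^2+|\nabla w| .
\end{equation}
The regions where $w$ is constant are the plugs, and their boundaries are the yield curves.

\paragraph{Boundary conditions}
A free shear layer forms when two parts of the boundary slide past each other. A jump in the boundary velocity has infinite viscous energy, so we smooth it at the scale $\mu$, far below the thickness $\delta$ of the layer. On the knife we impose no slip.

\paragraph{Review of the literature}
Equation \eqref{oldroyd} and its self-similar solution with cubic profile are due to Oldroyd \cite{Old}. Piau \cite{Piau} objected to the theory and proposed the thickness $\mu^{1/2}$. The closest work to ours is that of Balmforth, Craster, Hewitt, Hormozi and Maleki \cite{BCHHM}. By matched asymptotics and computation they concluded that Oldroyd's scaling applies to free layers and Piau's to layers along walls. Theorems \ref{T1} and \ref{T3} prove these conclusions for the flows considered here. We know of no earlier proof of either for the system \eqref{bingham}.

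For the theory at fixed $\mu$ see \cite{DL,FS}. Minimizers of \eqref{scalar} are $C^1$ by \cite{Tsu}. In the scalar case, Mosolov and Miasnikov \cite{MM} used variational methods to study the layer around a cylinder moving along its axis. Our limit functional is the Benamou--Brenier action \cite{BB} with a congestion term, and the same parabolic profile appears in mean field games \cite{CMP}. Lemma \ref{L:cross} is classical. The integration by parts in the Appendix is the one used by Seregin for the stress in plasticity, see \cite{FS}.

\paragraph{Organization of the paper}
Section \ref{S2} contains the statements. In Section \ref{S3} we solve two one-dimensional problems and prove matching upper and lower bounds for a free layer. Section \ref{S4} locates the yield curves for flows in one direction, and Section \ref{S5} treats the knife. The interior estimate is proved in Appendix \ref{App}.

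\section{Main results}\label{S2}

Let $\Omega\Subset\Omega'$ be bounded open subsets of $\R^2$, with $\Omega$ Lipschitz. Let $\Gamma$ be a smooth embedded compact arc whose end points lie outside $\overline{\Omega'}$, and let $X(s)$ be its parametrization by arclength. We assume that $X(s)\in\Omega$ exactly when $0<s<L$, and that $\Gamma$ crosses $\partial\Omega$ transversally:
\begin{equation}\label{trans}
\dist(X(s),\partial\Omega)\ge c\min\{|s|,|s-L|\}.
\end{equation}
Here and below $c$ and $C$ are positive constants independent of $\mu$. Let $T=X'$, let $N$ be a continuous unit normal, and define $\kappa$ by $T'=\kappa N$. Near $\Gamma$ we use the coordinates $x=X(s)+yN(s)$. We put $h=1-\kappa y$, so that $dx=h\,ds\,dy$, and $S=T\otimes N+N\otimes T$.

\begin{rem}{\bf(Formulas in the moving frame)}
A trace free symmetric matrix $B$ has the components $B_1=BT\cdot N$ and $B_2=BT\cdot T$, and $\langle A,B\rangle=A_1B_1+A_2B_2$. We write $\gamma_1,\gamma_2$ for the components of $\dg$. The Hessian of a function $A$ has the entries
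\[
A_{NN}=A_{yy},\qquad A_{TN}=(A_s/h)_y,\qquad A_{TT}=h^{-1}(A_s/h)_s-\kappa h^{-1}A_y .
\]
The field $\varphi_yT-h^{-1}\varphi_sN$ is divergence free, and its strain rate is
\begin{equation}\label{stream}
\gamma_1=\varphi_{NN}-\varphi_{TT},\qquad \gamma_2=2\varphi_{TN}.
\end{equation}
The cofactor matrix of $D^2A$ is symmetric and divergence free. Hence, for smooth compactly supported $A$ and divergence free $u\in H^1$,
\begin{equation}\label{compat}
\int(A_{NN}-A_{TT})\,\gamma_2(u)-2A_{TN}\,\gamma_1(u)\;dx=0 .
\end{equation}
Finally, a stress $\tau-pI$ with $\tau$ trace free is divergence free if and only if
\begin{equation}\label{equil}
\partial_s(\tau_2-p)+h\,\partial_y\tau_1-2\kappa\tau_1=0,\qquad
\partial_s\tau_1-h\,\partial_y(\tau_2+p)+2\kappa\tau_2=0 .
\end{equation}
\end{rem}

\begin{defi}\label{D}{\bf(Plastic flow with a slip line)}
A divergence free field $u_0\in L^1(\Omega')$ is a plastic flow with slip $U>0$ along $\Gamma$ if the following hold.
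\begin{enumerate}
\item[(a)] $\dg(u_0)=G\,dx+US\,\mathcal H^1|_\Gamma$ in $\Omega'$, with $G\in L^\infty\cap BV(\Omega')$.
\item[(b)] There is a symmetric divergence free stress $\sigma_0\in L^2(\Omega')$, of class $C^2$ near $\Gamma\cap\Omega'$, whose trace free part $\tau_0$ satisfies $|\tau_0|\le1$, $\langle\tau_0,G\rangle=|G|$, and $\tau_0=S$ on $\Gamma\cap\Omega'$.
\end{enumerate}
Its energy is $J_0=\int_\Omega|G|+UL$.
\end{defi}

Apart from the regularity, these are the equations of perfect plasticity. Examples are given in Remark \ref{R:ex}. Fix a standard mollifier $\theta_\mu$ of radius $\mu$ and put $\bar u=u_0*\theta_\mu$. Let $u_\mu$ be the minimizer of $J_\mu$ among divergence free fields in $\bar u+H^1_0(\Omega)$. It exists and is unique by Korn's inequality and strict convexity.

To describe Oldroyd's profile, put
\[
k(z)=\tfrac34(1-z^2)^+,\qquad \mathcal P(z)=\int_{-\infty}^zk,\qquad W_0=\Big(\frac{3UL^2}{4\pi^2}\Big)^{1/3}.
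\]
Define $W$ on $[0,L]$ by
\begin{equation}\label{cycloid}
s=\frac L\pi(\vartheta-\sin\vartheta\cos\vartheta),\qquad W=W_0\sin^2\vartheta,\qquad 0\le\vartheta\le\pi,
\end{equation}
and let $a(s,\eta)=U\mathcal P(\eta/W(s))$. By \eqref{kepler} below, $a$ solves \eqref{oldroyd} with $\Pi=0$. The predicted strain rate is $\dg^*=\delta^{-1}a_\eta(s,y/\delta)\,S$ in the layer $\{0<s<L,\ |y|<\delta W(s)\}$, and $\dg^*=0$ elsewhere.

\begin{theo}\label{T1}{\bf(Free shear layers)}
Let $u_0$ be as in Definition \ref{D}. As $\mu\to0$,
\begin{enumerate}
\item[(i)] $\displaystyle J_\mu(u_\mu)=J_0+\frac9{10}\Big(\frac{4\pi^2}3\Big)^{1/3}U^{5/3}L^{1/3}\,\mu^{2/3}+o(\mu^{2/3})$;
\item[(ii)] $\|\dg(u_\mu)-\dg^*\|_{L^2(\Omega)}=o\big(\|\dg^*\|_{L^2(\Omega)}\big)$;
\item[(iii)] $\gamma_2(u_\mu)(s,\delta\eta)\to2a_s(s,\eta)$ as distributions on $(0,L)\times\R$.
\end{enumerate}
\end{theo}

For flows in one direction we can locate the plugs themselves. Suppose that $\overline\Omega\cap\{y=0\}=[0,L]\times\{0\}$ and $(0,L)\times\{0\}\subset\Omega$. Let $w_\mu$ minimize \eqref{scalar} with boundary data $g_\mu\in H^1(\Omega)$, where $0\le g_\mu\le U$, $g_\mu=0$ for $y\le-\mu$ and $g_\mu=U$ for $y\ge\mu$. Put $\mathcal W=4^{1/3}W$, extended by zero outside $[0,L]$. Let $b(x,\eta)=U\mathcal P(\eta/\mathcal W(x))$ for $0<x<L$, and $b(x,\eta)=U\mathbf 1_{\{\eta>0\}}$ for all other $x$.

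\begin{theo}\label{T2}{\bf(Yield curves)}
For every $\varepsilon>0$ and all sufficiently small $\mu$,
\[
b(x,y/\delta-\varepsilon)\le w_\mu(x,y)\le b(x,y/\delta+\varepsilon)\qquad\text{a.e. in }\Omega .
\]
\end{theo}

Next let $P=[-1,1]\times\{0\}$ be the knife, and take $\Omega=\R^2$ in \eqref{energy}. Let $v_\mu$ minimize $J_\mu$ among divergence free $u\in H^1(\R^2)$ with $\dg(u)\in L^1$ and $u=e_1$ on $P$. Existence follows from Korn's inequality and the inequality $\|u\|_{L^2}\le C\|\dg(u)\|_{L^1}$, see \cite{Tem}. At unit speed the drag equals the dissipation $\mathcal D_\mu=\int\mu|\dg(v_\mu)|^2+|\dg(v_\mu)|$.

\begin{theo}\label{T3}{\bf(The knife)}
There are absolute constants $c,C>0$ such that, for $0<\mu\le1$,
\[
4+c\sqrt\mu\le J_\mu(v_\mu)\le\mathcal D_\mu\le4+C\sqrt\mu .
\]
Moreover, for $0<r\le1$ and $P_r=\{\dist(\cdot,P)<r\}$,
\begin{equation}\label{thick}
\int_{P_r}|\dg(v_\mu)|\le C\Big(\frac r{\sqrt\mu}\Big)^{1/2},\qquad
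\int_{\R^2\setminus P_r}|\dg(v_\mu)|\le C\,\frac{\sqrt\mu}r .
\end{equation}
\end{theo}

The last statement needs no assumption on the limiting flow.

\begin{pro}\label{P4}{\bf(No thinner layers in the interior)}
Let $n\ge2$ and $0<\mu\le1$. Let $u$ minimize $J_\mu$ in $B_2\subset\R^n$ for its own boundary values, and suppose that $\|u\|_{L^2(B_2)}+J_\mu(u)\le M$. Then, for every measurable $f:\R^{n-1}\to\R$ and every $r>0$,
\[
\int_{B_{1/2}\cap\{|x_n-f(x')|<r\}}|\dg(u)|\le C(n,M)\,\frac r{\mu^{1/3}} .
\]
\end{pro}

\begin{rem}\label{R:ex}{\bf(Examples for Theorem \ref{T1})}
\begin{enumerate}
\item If $\Gamma$ is straight, take $u_0=UT\mathbf 1_{\{y>0\}}$ and $\sigma_0=S$. These are two rigid blocks sliding past each other.
\item Suppose that $\overline{\Omega'}$ lies in the domain of the coordinates. By \eqref{equil}, $\sigma_0=S-p(s)I$ is divergence free if $p'=-2\kappa$. For a circular arc take the rigid rotation $u_0=UhT\mathbf 1_{\{y>0\}}$. For any arc with $\kappa\ge0$ take $u_0=UT\mathbf 1_{\{y>0\}}$. In this case $G=\kappa Uh^{-1}S\,\mathbf 1_{\{y>0\}}$, so the material beside the layer deforms.
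\item The proof works near each of finitely many disjoint slip lines, and their contributions to (i) add. This covers a jet $u_0=Ue_1\mathbf 1_{\{|y|<d\}}$ crossing a reservoir $\{|x|<L/2,\ |y|<H\}$ between two slots, when $L/2<d<H$. Indeed, put $t_\pm=(1,\pm1)/\sqrt2$. Let $f$ be smooth and odd, with $|f|\le1$ and $f=-1$ on $[(d-L/2)/2,\infty)$. Then one can take $\sigma_0=f(y-x)\,t_+\otimes t_+-f(y+x)\,t_-\otimes t_-$.
\end{enumerate}
\end{rem}

\begin{rem}{\bf(Consequences and limits of the results)}
\begin{enumerate}
\item The layer in Theorem \ref{T1} depends only on the length of the slip line and the size of the jump. It does not depend on the curvature of the line or on the surrounding stress.
\item By Theorem \ref{T2}, $w_\mu$ equals $0$ or $U$ where $|y|>\delta(\mathcal W+\varepsilon)$, and $0<w_\mu<U$ where $|y|<\delta(\mathcal W-\varepsilon)$. So the boundaries of the two plugs, magnified by $1/\delta$ in the $y$ direction, converge to $\eta=\pm\mathcal W(x)$.
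\item For the knife, Oldroyd's scaling would give the thickness $\mu^{1/3}$ and a drag correction of order $\mu^{2/3}$. Theorem \ref{T3} excludes both.
\item For the system we do not prove that the material is exactly rigid outside the layer. We do not find the sharp constant for the knife, and we do not treat slip lines which cross or have free ends.
\end{enumerate}
\end{rem}

\section{Free shear layers}\label{S3}

\subsection{$1D$-problems}

We shall use $\int k=1$, $\int z^2k=\frac15$ and $\int k^2=\frac35$.

\begin{lem}\label{L:cross}{\bf(Optimal cross-section)}
Let $\rho\ge0$ be a function on $\R$ with $\int\rho=U$ and $\int\eta^2\rho=Uw^2/5$, where $w>0$. Then $\int\rho^2\ge3U^2/(5w)$, with equality only for $\rho=\rho_w:=Uw^{-1}k(\eta/w)$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L:cross}]
We have $\rho_w=\ell^+$, where $\ell=\frac{3U}{4w}(1-\eta^2/w^2)$. Since $\rho$ and $\rho_w$ have the same mass and second moment,
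$\int\rho_w(\rho-\rho_w)\ge\int\ell\,(\rho-\rho_w)=0$.
Hence $\int\rho^2\ge\int\rho_w^2+\int(\rho-\rho_w)^2$.
\end{proof}

For nonnegative $w\in H^1_0(0,L)$ let
\[
\mathcal I(w)=\int_0^L\frac{2U}5(w')^2+\frac{3U^2}{10\,w}\;ds .
\]

\begin{pro}\label{P:width}{\bf(Optimal width)}
With $t=\min\{s,L-s\}$, the function $W$ satisfies
\begin{equation}\label{kepler}
W''=-\frac{3U}{8W^2},\qquad ct^{2/3}\le W\le Ct^{2/3},\qquad |W'|\le Ct^{-1/3}.
\end{equation}
It is the unique minimizer of $\mathcal I$, and $\mathcal I(W)=9U^2L/(10W_0)$. This is the coefficient in Theorem \ref{T1}(i).
\end{pro}

\begin{proof}[\bf Proof of Proposition \ref{P:width}]
By \eqref{cycloid}, $ds=\frac{2L}\pi\sin^2\vartheta\,d\vartheta$ and $W'=\frac{\pi W_0}L\cot\vartheta$. This gives \eqref{kepler}, together with
\[
(W')^2=\frac{3U}4\Big(\frac1W-\frac1{W_0}\Big),\qquad\int_0^L\frac{ds}W=\frac{2L}{W_0}.
\]
The value of $\mathcal I(W)$ follows. Since $1/w$ is convex,
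\[
\mathcal I(w)-\mathcal I(W)\ge\frac{2U}5\int_0^L(w'-W')^2+\int_0^L\frac{4U}5W'(w'-W')-\frac{3U^2}{10W^2}(w-W).
\]
The last integral vanishes by \eqref{kepler}. The integration by parts is justified because $|w-W|\le Ct^{1/2}$.
\end{proof}

\subsection{The excess}

Fix an open set $\Omega_1$ with $\Omega\Subset\Omega_1\Subset\Omega'$. We call $u$ admissible if it is divergence free and lies in $\bar u+H^1_0(\Omega)$, and we extend it by $\bar u$ to $\Omega_1$. Its excess is
\[
e(u)=|\dg(u)|-\langle\tau_0,\dg(u)\rangle\ge0 .
\]

\begin{lem}\label{L:excess}{\bf(Splitting of the energy)}
Uniformly over admissible $u$,
\[
J_\mu(u)=J_0+\int_{\Omega_1}e(u)+\frac\mu2\int_\Omega|\dg(u)|^2+O(\mu).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L:excess}]
Since $G\in BV$, we have $\|G*\theta_\mu-G\|_{L^1(\Omega_1)}\le C\mu$. Also $|\tau_0(x)-S(x')|\le C\mu$ if $x\in\Omega_1$, $x'\in\Gamma$ and $|x-x'|\le\mu$. By \eqref{trans}, the part of $\Gamma$ within distance $\mu$ of $\partial\Omega$ has length $O(\mu)$. These facts and Definition \ref{D} give
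\[
\int_{\Omega_1}e(\bar u)=O(\mu),\qquad\int_\Omega\langle\tau_0,\dg(\bar u)\rangle=J_0+O(\mu).
\]
The second integral does not change when $\bar u$ is replaced by $u$, because $\dv\sigma_0=0$.
\end{proof}

\begin{lem}\label{L:stress}{\bf(The stress near the slip line)}
There is a $C^1$ function $\beta(s)$ with $\beta'\ge\beta^2/2$ such that, locally uniformly in $s$,
\[
(\tau_0)_1=1-\beta'y^2+o(y^2),\qquad(\tau_0)_2=\beta y+O(y^2).
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L:stress}]
Write $\sigma_0=\tau-pI$. On $y=0$ we have $\tau_1=1$ and $\tau_2=0$, and also $\partial_y\tau_1=0$ because $\tau_1\le1$. Put $\beta=\partial_y\tau_2(s,0)$. The second equation in \eqref{equil} gives $\partial_yp(s,0)=-\beta$. Differentiating the first in $y$, we get $\partial_y^2\tau_1(s,0)=-2\beta'$. The inequality for $\beta$ follows from $\tau_1^2+\tau_2^2\le1$.
\end{proof}

\subsection{An explicit flow}

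\begin{pro}\label{P:upper}{\bf(Upper bound)}
$J_\mu(u_\mu)\le J_0+\delta^2\mathcal I(W)+o(\delta^2)$.
\end{pro}

\begin{proof}[\bf Proof of Proposition \ref{P:upper}]
In this proof $W$ denotes the optimal width for the shorter interval $(K\mu,L-K\mu)$, where $K$ is a large constant, and $t$ denotes the distance from $s$ to the ends of that interval. The value of $\mathcal I$ changes by $O(\mu)$.

\step{Step 1. The foliation}
Let $\Phi(z)=\frac1{16}(1-|z|)^3(3+|z|)$ for $|z|\le1$, and $\Phi=0$ elsewhere. Then $\Phi''=k$ for $z\ne0$, the derivative $\Phi'$ jumps by $-1$ at $0$, and $|\Phi|+|\Phi'|\le Ck$. For $K\mu<s<L-K\mu$ put
\[
z=\frac y{\delta W},\qquad\varphi=U\delta W\,\Phi(z),\qquad\mathbf v=\varphi_yT-h^{-1}\varphi_sN,
\]
and let $\mathbf v=0$ elsewhere. The tangential component $U\Phi'(z)$ is constant on the leaves \eqref{leaves}. Its jump cancels that of $u_0$, and the normal component is continuous across $\Gamma$.

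By Young's inequality, $\delta W\le C\mu^{1/3}t^{2/3}\le\varepsilon t+C_\varepsilon\mu$ for every $\varepsilon>0$. In view of \eqref{trans}, we can therefore fix $K$ so that the support of $\mathbf v$ lies in $\Omega$, at distance more than $\mu$ from $\partial\Omega$. Then $u=(u_0+\mathbf v)*\theta_\mu$ is admissible.

\step{Step 2. The strain rate in the layer}
Put $r=Uk(z)/(\delta W)$. For $y\ne0$ we have
\[
\varphi_{yy}=r,\qquad\varphi_{sy}=-r\delta W'z,\qquad\varphi_s=U\delta W'(\Phi-z\Phi'),
\]
\[
\varphi_{ss}=U\delta W''(\Phi-z\Phi')+r\delta^2(W')^2z^2 .
\]
Let $\lambda=\delta+(\mu/t)^{2/3}$. By \eqref{stream} and \eqref{kepler}, the components of $\dg(\mathbf v)$ off $\Gamma$ are
\begin{equation}\label{layer}
\gamma_1=r\big(1+O(\lambda)\big),\qquad\gamma_2=-2r\delta W'z+r\,O(\delta^2t^{-1/3}).
\end{equation}
We have $\int r\,dy=U$ for each $s$, so these functions are integrable. Their integral over $\{t<\Lambda\mu\}$, in absolute value, is $O(\mu)$ for every fixed $\Lambda$. Moreover
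\begin{equation}\label{null}
\int\gamma_1\,dx=\iint hr+\kappa\varphi_y-(\varphi_s/h)_s\;ds\,dy=U(L-2K\mu).
\end{equation}
Indeed, $r$ is even in $y$, and the last two terms integrate to zero in $y$ and in $s$ respectively.

Fix $\Lambda$ so large that $\gamma_1\ge r/2$ for $t\ge\Lambda\mu$ and small $\mu$. Let $H$ be the restriction of $\dg(\mathbf v)$ to $\{t\ge\Lambda\mu,\ y\ne0\}$. On this set \eqref{layer} gives
\[
|H|\le\gamma_1+\frac{\gamma_2^2}{2\gamma_1}\le\gamma_1+2r\delta^2(W')^2z^2+Cr\delta^2t^{-2/3}\lambda,
\qquad|H|^2=r^2\big(1+O(\lambda)\big).
\]
Note that $\int_{\{t\ge\Lambda\mu\}}t^{-2/3}\lambda\,ds=O(\delta)$. Using \eqref{null} and the moments of $k$, we obtain
\begin{equation}\label{Hbounds}
\int|H|\le UL+\delta^2\,\frac{2U}5\int(W')^2+O(\mu),\qquad
\frac\mu2\int|H|^2\le\delta^2\int\frac{3U^2}{10W}+O(\mu).
\end{equation}

\step{Step 3. Mollification}
In the $\mu$-neighbourhood of $\Omega$ we have $\dg(u_0+\mathbf v)=G+H+\omega$. Here $\omega$ consists of the uncancelled jump near $s=0$ and $s=L$, and of the part of \eqref{layer} with $t<\Lambda\mu$. It is a measure of mass $O(\mu)$. Since $\|\theta_\mu\|_{L^2}\le C/\mu$,
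\[
\int_\Omega|\dg(u)|\le\int_\Omega|G|+\int|H|+O(\mu),\qquad\|\dg(u)\|_{L^2(\Omega)}\le\|H\|_{L^2}+C .
\]
Now use \eqref{Hbounds} and $J_\mu(u_\mu)\le J_\mu(u)$.
\end{proof}

\subsection{The limit problem}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Write $\dg=\dg(u_\mu)$ and $e=e(u_\mu)$. By Lemma \ref{L:excess} and Proposition \ref{P:upper},
\begin{equation}\label{apriori}
\limsup_{\mu\to0}\Big(\delta^{-2}\int_{\Omega_1}e+\frac\delta2\int_\Omega|\dg|^2\Big)\le\mathcal I(W),
\qquad\int_{\Omega_1}|\dg|\le C .
\end{equation}
It suffices to prove (i)--(iii) along a subsequence of any sequence $\mu\to0$. Choose an open interval $I\supset[0,L]$ with $X(\overline I)\subset\Omega_1$, and put $Z=I\times\R$. For $f\in C_c(Z)$ and small $\mu$ define
\[
\int f\,d\rho_\mu=\int f(s,y/\delta)\,\gamma_1\,dx,\qquad
\int f\,dm_\mu=\frac1\delta\int f(s,y/\delta)\,\gamma_2\,dx .
\]

\step{Step 1. Compactness}
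For $|\delta\xi|\le1$ we have $|\dg|\ge\sqrt{1-\delta^2\xi^2}\,\gamma_1+\delta\xi\gamma_2$. Let $\xi$ and $\eta=y/\delta$ range over bounded sets. Then Lemma \ref{L:stress} gives
\begin{equation}\label{calib}
\delta^{-2}e\ge\Big(\beta'\eta^2-\frac{\xi^2}2\Big)\gamma_1+(\xi-\beta\eta)\frac{\gamma_2}\delta-o(1)\,|\dg|,
\end{equation}
uniformly on those sets. Take $\xi=\beta\eta+\operatorname{sign}\gamma_2$ and use \eqref{apriori}. This shows that the measures $m_\mu$ are locally bounded. The measures $\rho_\mu$ are bounded too. Their negative parts tend to zero locally, because $\gamma_1^-\le e+C|y|\,|\dg|$.

Along a subsequence we thus have $\rho_\mu\rightharpoonup\rho$ and $m_\mu\rightharpoonup m$ locally on $Z$, where $\rho$ is a finite nonnegative measure. For $s\notin[0,L]$ the slip line lies outside $\overline\Omega$, where $u_\mu=\bar u$. Since $\mu\ll\delta$ and $G$ is bounded, it follows that
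\begin{equation}\label{ends}
\rho=U\,ds\otimes(\text{Dirac mass at }\eta=0)\qquad\text{on }(I\setminus[0,L])\times\R .
\end{equation}

\step{Step 2. The cost of the excess}
Let $\zeta,\chi\in C_c(Z)$, with $0\le\chi\le1$ and $\chi=1$ on the support of $\zeta$. Multiply \eqref{calib} by $\chi$, take $\xi=\beta\eta+\zeta$, and integrate. We get
\[
E:=\liminf_{\mu\to0}\delta^{-2}\int_{\Omega_1}e\ \ge\ \int\chi\Big(\beta'-\frac{\beta^2}2\Big)\eta^2\,d\rho+\int\zeta\,d(m-\beta\eta\rho)-\frac12\int\zeta^2\,d\rho .
\]
The first term is nonnegative. Let $\chi\uparrow1$ and take the supremum over $\zeta$. By the Riesz representation theorem, $m=v\rho$ with $v-\beta\eta\in L^2(\rho)$, and
\begin{equation}\label{action}
E\ge\int\frac12(v-\beta\eta)^2+\Big(\beta'-\frac{\beta^2}2\Big)\eta^2\,d\rho
=\int\frac12v^2-\beta\eta v+\be\!ta'\eta^2\,d\rho .
\end{equation}

\step{Step 3. A continuity equation}
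Let $\phi\in C_c^\infty(Z)$, and let $\chi_0(y)$ be a fixed cutoff with small support which equals $1$ near $0$. Apply \eqref{compat} to
\[
A(s,y)=\chi_0(y)\int_{-\infty}^y\phi(s,y'/\delta)\,dy' .
\]
Choose $R$ so that $\phi=0$ for $|\eta|\ge R$. On $|y|\le R\delta$ we have $A_{NN}=\delta^{-1}\phi_\eta$, $A_{TN}=\phi_s+O(\delta)$ and $A_{TT}=O(1)$, and the integral of $|\gamma_2|$ is $O(\delta)$ by Step 1. Elsewhere $D^2A=O(\delta)$. In the limit,
\begin{equation}\label{cont}
\int\phi_\eta\,v\,d\rho=2\int\phi_s\,d\rho .
\end{equation}

\step{Step 4. The second moment}
Since $|v|\le|v-\beta\eta|+C|\eta|$, a cutoff in $\eta$ and dominated convergence extend \eqref{cont} to $\phi=\zeta(s)f(\eta)$, whenever $\zeta\in C_c^\infty(I)$ and $f$ is smooth with $|f|+(1+|\eta|)|f'|$ bounded. The choice $f=1$ and \eqref{ends} show that $\rho=\rho_s\,ds$, where each $\rho_s$ has mass $U$.

Next take $f_R=\eta^2/(1+\eta^2/R^2)$, which satisfies $|f_R'|\le2\sqrt{f_R}$ and $|\eta f_R'|\le2f_R$. The function $M_R(s)=\int f_R\,d\rho_s$ is absolutely continuous, and
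\[
M_R'=-\frac12\int f_R'\,v\,d\rho_s,\qquad|M_R'|\le\int(v-\beta\eta)^2\,d\rho_s+CM_R .
\]
By \eqref{ends} it vanishes outside $(0,L)$. Gronwall's lemma bounds $M_R$ independently of $R$. Let $R\to\infty$. We find that $M(s)=\int\eta^2\,d\rho_s$ is bounded, that $v\in L^2(\rho)$, and that
\begin{equation}\label{virial}
M'=-\int\eta v\,d\rho_s,\qquad M=0\ \text{ outside }(0,L).
\end{equation}
The terms containing $\beta$ on the right of \eqref{action} therefore add up to $\int(\beta M)'\,ds=0$. This is why the surrounding stress does not affect the layer.

By the Cauchy--Schwarz inequality, $(M')^2\le M\int v^2\,d\rho_s$. Hence $w=\sqrt{5M/U}$ belongs to $H^1_0(0,L)$, and
\begin{equation}\label{lb1}
E\ge\frac12\int v^2\,d\rho\ge\frac{2U}5\int_0^L(w')^2 .
\end{equation}

\step{Step 5. The viscous term and the conclusion}
By \eqref{apriori}, the functions $\delta\dg(s,\delta\eta)$ are bounded in $L^2_{\rm loc}((0,L)\times\R)$. So $\rho$ has an $L^2$ density on $(0,L)\times\R$, and $\delta\gamma_1(s,\delta\eta)$ converges to it weakly in $L^2_{\rm loc}$. Lower semicontinuity and Lemma \ref{L:cross} give
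\begin{equation}\label{lb2}
\liminf_{\mu\to0}\frac\delta2\int_\Omega|\dg|^2\ge\frac12\int_0^L\!\!\int_\R\rho^2\ge\int_0^L\frac{3U^2}{10\,w}.
\end{equation}
The right sides of \eqref{lb1} and \eqref{lb2} add up to $\mathcal I(w)\ge\mathcal I(W)$. In view of \eqref{apriori}, all these inequalities are equalities and both lower limits are limits. Lemma \ref{L:excess} now gives (i).

By the equality cases in Proposition \ref{P:width} and Lemma \ref{L:cross}, $w=W$ and $\rho=a_\eta$. Thus $\delta\int_\Omega|\dg|^2$ and $\delta\int_\Omega|\dg^*|^2$ both tend to $\iint a_\eta^2>0$. By weak convergence, so does $\delta\int_\Omega\langle\dg,\dg^*\rangle$; here we approximate $a_\eta$ in $L^2$ by functions with compact support in $(0,L)\times\R$. Expanding the square gives (ii).

Finally, equality in the Cauchy--Schwarz inequality shows that $v$ is proportional to $\eta$ for almost every $s$. By \eqref{virial}, $v=-2\eta W'/W$. Hence $m=v\,a_\eta=2a_s$, which is (iii).
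\end{proof}

\section{Yield curves for flows in one direction}\label{S4}

\subsection{Comparison principle}

Truncation shows that $0\le w_\mu\le U$.

\begin{lem}\label{L:comp}{\bf(Comparison)}
Let $\bar w\in C^{1,1}(\overline\Omega)$ satisfy $\bar w\ge g_\mu$ on $\partial\Omega$. Let $q$ be a Lipschitz vector field with $|q|\le1$ and $q\cdot\nabla\bar w=|\nabla\bar w|$. If $\mu\Delta\bar w+\dv q\le0$ a.e. in $\{\bar w<U\}$, then $w_\mu\le\bar w$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L:comp}]
The function $\phi=(w_\mu-\bar w)^+$ lies in $H^1_0(\Omega)$ and vanishes where $\bar w\ge U$. Compare $w_\mu$ with $\min\{w_\mu,\bar w\}$ in \eqref{scalar}. By convexity,
\[
0\ge\int(\mu\nabla\bar w+q)\cdot\nabla\phi+\frac\mu2\int|\nabla\phi|^2\ge\frac\mu2\int|\nabla\phi|^2 .\qedhere
\]
\end{proof}

\subsection{A supersolution}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We prove the upper bound. The lower bound follows by applying it to $U-w_\mu(x,-y)$.

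\step{Step 1. The leaves}
For $0<\alpha<L$, let $V$ be the function $\mathcal W$ associated with the longer interval $(-2\alpha,L+2\alpha)$. By \eqref{kepler}, it is smooth and positive on $I=[-\alpha,L+\alpha]$, and
\begin{equation}\label{Veq}
V''=-\frac{3U}{2V^2}.
\end{equation}
Fix $\alpha$ so small that $|V-\mathcal W|<\varepsilon/8$ on $I$, and $V<\varepsilon/8$ within distance $\alpha$ of $0$ and of $L$. Let $Y(x)=\frac\varepsilon4\big(2-\frac{x^2}{4L^2}\big)$. Then $\varepsilon/4\le Y\le\varepsilon/2$ on $I$, and $Y''$ is a negative constant. For $x\in I$ put
\[
z=\frac{y/\delta+Y(x)}{V(x)},\qquad\bar w=U\mathcal P(z).
\]
For $x\notin I$ put $\bar w=U\mathbf 1_{\{y>0\}}$. The points of $\overline\Omega$ with $x$ outside the interior of $I$ stay at a positive distance from $\{y=0\}$. So $\bar w\in C^{1,1}(\overline\Omega)$ for small $\mu$.

In the layer $\{x\in I,\ |z|\le1\}$, let $q$ be the upward unit normal of the leaves $y=\delta(zV-Y)$. Continue the two edges $z=\pm1$ along their tangent lines outside $I$. Above the upper edge and below the lower edge, let $q$ be the upward unit normal of the vertical translates of that edge. Then $q$ is Lipschitz on $\overline\Omega$, and $q\cdot\nabla\bar w=|\nabla\bar w|$.

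\step{Step 2. The supersolution inequality}
The divergence of $q$ is minus the curvature of the leaf. Inside the layer, \eqref{Veq} gives
\[
\dv q=-\delta(zV''-Y'')+O(\delta^3),\qquad
\mu\Delta\bar w=\delta\,\frac{U\mathcal P''(z)}{V^2}+O(\delta^3)=\delta zV''+O(\delta^3).
\]
The sum is $\delta Y''+O(\delta^3)$, which is negative for small $\mu$. Below the layer $\bar w=0$, and $\dv q\le0$ because the lower edge is convex. Above the layer $\bar w=U$, and there is nothing to check.

\step{Step 3. The boundary values}
For small $\mu$, a point of $\partial\Omega$ with $|y|\le C\delta$ has $x$ within distance $\alpha$ of $0$ or of $L$. There the upper edge has height $\delta(V-Y)\le-\delta\varepsilon/8<-\mu$. So $\bar w=U$ at every boundary point with $y\ge-\mu$. Hence $\bar w\ge g_\mu$ on $\partial\Omega$, and Lemma \ref{L:comp} gives $w_\mu\le\bar w$.

It remains to see that $\bar w\le b(x,y/\delta+\varepsilon)$. This is clear if $x\notin I$ or $z\le-1$. Otherwise put $z'=\min\{z,1\}$. Then $y/\delta+\varepsilon\ge z'V-Y+\varepsilon>z'\mathcal W$, so that $b(x,y/\delta+\varepsilon)\ge U\mathcal P(z')=\bar w$.
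\end{proof}

\section{The knife}\label{S5}

In this section $(x,y)$ are Cartesian coordinates, $S=e_1\otimes e_2+e_2\otimes e_1$, and $Q=\{|x|+|y|<1\}$. A field is admissible if it belongs to the class in which $v_\mu$ minimizes.

\subsection{A stress field}

Along a free slip line, the calibrating stress of Lemma \ref{L:stress} falls below the yield value at most quadratically in the distance. Along the knife it can be made to fall linearly, and this changes the exponent.

\begin{lem}\label{L:bars}{\bf(A linear margin)}
There is $c_0>0$ such that every admissible $u$ satisfies
\[
\int|\dg(u)|\ge4+c_0\int\min\{\dist(\cdot,P),1\}\,|\dg(u)| .
\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{L:bars}]
Let $t$ run over the four vectors $(\pm1,\pm1)/\sqrt2$, and let $\Sigma_t=P+(0,\infty)\,t$, a half-strip of width $\sqrt2$. On almost every half-line of $\Sigma_t$, the function $u\cdot t$ starts from $t_1$ and tends to zero. Hence $\int_{\Sigma_t}t\otimes t:\nabla u=-\operatorname{sign}t_1$. So the field
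\[
\sigma=-\sum_t(\operatorname{sign}t_1)\,t\otimes t\;\mathbf 1_{\Sigma_t}
\]
satisfies $\int\sigma:\nabla u=4$. Almost every point of $Q$ lies in two of the half-strips, and there $\sigma=-(\operatorname{sign}y)S$. Almost every other point lies in at most one, and there the trace free part of $\sigma$ has norm at most $\frac12$.

Let $A\in C_c^\infty(\R^2)$ equal $-x^3/6-xy^2/2$ on $Q$, and let $\sigma'$ be the cofactor matrix of $D^2A$. Then $\int\sigma':\nabla u=0$, and $\sigma'=yS-xI$ on $Q$. Let $\tau$ be the trace free part of $\sigma+c_0\sigma'$. For a small $c_0\le\frac14$ we have $|\tau|=1-c_0|y|$ in $Q$ and $|\tau|\le\frac34$ outside $Q$. Since $\dv u=0$, we also have $\int\langle\tau,\dg(u)\rangle=4$. The claim follows.
\end{proof}

\subsection{A velocity field}

\begin{lem}\label{L:knife}{\bf(A competitor)}
There is an admissible $u$ with $J_\mu(u)\le4+C\sqrt\mu$.
\end{lem}

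\begin{proof}[\bf Proof of Lemma \ref{L:knife}]
Put $\epsilon=\sqrt\mu$, $\ell=1+3\mu$ and $R(x)=\ell^2-x^2$. Let $F$ be smooth, odd, and concave on $[0,\infty)$, with $F(z)=z$ on $[0,\frac12]$ and $F=1$ on $[2,\infty)$. Then $\int|F''|=2$. Let $\chi$ be a smooth cutoff, equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Define
\[
\psi=\epsilon\sqrt R\;F\Big(\frac y{\epsilon\sqrt R}\Big)\,\chi\Big(\frac yR\Big)\quad\text{for }|x|<\ell,\qquad\psi=0\quad\text{elsewhere}.
\]
This function is Lipschitz, and smooth away from $(\pm\ell,0)$. For $|x|\le1+\mu$ we have $R\ge4\mu$, so $\psi=y$ in the $\mu$-neighbourhood of $P$. Hence $u=(\psi_y,-\psi_x)*\theta_\mu$ is admissible. We divide the support of $\psi$ into three regions.

On $\{R\ge4\mu,\ |y|\le2\epsilon\sqrt R\}$ we have $\chi=1$, and
\[
|\psi_{yy}|=\frac{|F''|}{\epsilon\sqrt R},\qquad|\psi_{xy}|+|\psi_{xx}|\le\frac CR .
\]
Since $\int R^{-1/2}dx=\pi$, this region contributes at most $4\ell+C\epsilon$ to $\int|\psi_{yy}|+|\psi_{xx}|+2|\psi_{xy}|$, and at most $C/\epsilon$ to $\int|D^2\psi|^2$.

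On $\{R\ge4\mu,\ 2\epsilon\sqrt R\le|y|\le2R\}$ we have $|D^2\psi|\le C\epsilon R^{-3/2}$. The two contributions are at most $C\epsilon$ and $C$.

On $\{R\le4\mu,\ |y|\le2R\}$ we have $|D^2\psi|\le C/R$. Indeed, $\psi=y\chi(y/R)$ if $R\le\mu/16$, and otherwise $\epsilon\sqrt R$ is comparable to $R$. So this part of $D^2\psi$ has $L^1$ norm $O(\mu)$, and its convolution with $\theta_\mu$ has bounded $L^2$ norm.

Altogether, $\int|\dg(u)|\le4+C\epsilon$ and $\int|\dg(u)|^2\le C/\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
Write $\dg=\dg(v_\mu)$ and
\[
\mathcal A=\mu\int|\dg|^2,\qquad\mathcal B=\int\min\{\dist(\cdot,P),1\}\,|\dg| .
\]
By Lemmas \ref{L:bars} and \ref{L:knife},
\begin{equation}\label{AB}
\tfrac12\mathcal A+c_0\mathcal B\le J_\mu(v_\mu)-4\le C\sqrt\mu .
\end{equation}
This gives the upper bound for $\mathcal D_\mu=J_\mu(v_\mu)+\frac12\mathcal A$. For $0<r\le1$ we have $|P_r|\le Cr$, and so
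\[
\int_{P_r}|\dg|\le C\Big(\frac{r\mathcal A}\mu\Big)^{1/2},\qquad\int_{\R^2\setminus P_r}|\dg|\le\frac{\mathcal B}r .
\]
Together with \eqref{AB}, this proves \eqref{thick}. The two integrals add up to at least $4$. Taking $r=\sqrt\mu$, we conclude that $\mathcal A+\mathcal B\ge c\sqrt\mu$. The lower bound for $J_\mu(v_\mu)$ now follows from \eqref{AB}.
\end{proof}

\appendix
\section{Interior estimate for $\varepsilon$-minimizers}\label{App}

\begin{proof}[\bf Proof of Proposition \ref{P4}]
Constants here depend only on $n$ and $M$.

\step{Step 1. Regularization}
Replace $|\dg|$ by $(\varepsilon^2+|\dg|^2)^{1/2}$ in the yield term of $J_\mu$, and minimize with the boundary values of $u$. By uniform convexity, the minimizers converge to $u$ in $H^1$ as $\varepsilon\to0$. They belong to $H^2_{\rm loc}$ by the usual difference quotient argument \cite{FS}. In Step 2, $u$ denotes such a minimizer with $\varepsilon$ small, and $\sigma=\tau-pI$ is its stress, with $p$ of mean zero. The equation $\nabla p=\dv\tau$ gives $|\nabla\sigma|\le C|\nabla\tau|$ and $\|\sigma\|_{L^2}\le C\|\tau\|_{L^2}\le C$.

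The eigenvalues of the Hessian of the integrand lie between $\mu$ and $\mu+1/|\dg|$. Hence $\Theta=\sum_k\langle\partial_k\tau,\partial_k\dg\rangle$ satisfies
\begin{equation}\label{Theta}
\mu|\nabla\dg|^2\le\Theta,\qquad|\nabla\tau|^2|\dg|^2\le\Theta\,\big(\mu|\dg|^2+|\dg|\big).
\end{equation}

\step{Step 2. A bound which is uniform in $\mu$}
Let $\zeta=\chi^2$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Test $\dv\partial_k\sigma=0$ with $\zeta\,\partial_ku$, sum over $k$, and write $\partial_ku_i=\dg_{ik}-\partial_iu_k$. We obtain
\[
\int\zeta\Theta=-\int\partial_k\sigma_{ij}\,\dg_{ik}\,\partial_j\zeta+\int\partial_k\sigma_{ij}\,\partial_iu_k\,\partial_j\zeta .
\]
By \eqref{Theta}, the first term on the right is at most $\frac12\int\zeta\Theta+C$. In the second, integrate by parts in $x_i$, using $\dv\partial_k\sigma=0$, and then in $x_k$, using $\dv u=0$. It becomes $\int\sigma_{ij}u_k\,\partial_{ijk}\zeta$, which is bounded. Letting $\varepsilon\to0$, we get
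\begin{equation}\label{H2}
\mu\int_{B_1}|\nabla\dg(u)|^2\le C
\end{equation}
for the original minimizer.

\step{Step 3. Interpolation}
For a function $g$ on $(-\frac12,\frac12)$ we have $\|g\|_\infty\le C\|g\|_1+C\|g\|_1^{1/3}\|g'\|_2^{2/3}$. Apply this to $g=\dg(u)(x',\cdot)$ and integrate over $|x'|<\frac12$. H\"older's inequality and \eqref{H2} give
\[
\int_{|x'|<1/2}\ \sup_{|x_n|<1/2}|\dg(u)|\;dx'\le C\mu^{-1/3}.
\]
The set in the statement meets each vertical line in a set of length at most $2r$, and the proposition follows.
\end{proof}

\end{document}
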